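\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm, mathrsfs}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Regular structure sheaves]{Toric Varieties with a $\bm{0}$-Regular Structure Sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projective simplicial toric varieties whose structure sheaf is $\bm{0}$-regular in the multigraded sense, solving a problem of Maclagan and Smith. This happens exactly when every top-degree product of minimal generators of the semigroup of nef line bundles equals $0$ or $1$. Such a variety is smooth, its nef semigroup is free, and it is the toric variety of a hypergraph satisfying explicit conditions. The classification extends to regularity with respect to any finite set of nef line bundles spanning the rational Picard group. We also show that an affirmative answer to Oda's question on multiplication of sections, which we do not settle, is equivalent to a bound that is sublinear in the dimension.
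\end{abstract}

\maketitle

\section{Introduction}

Much of the classical theory of Castelnuovo-Mumford regularity rests on the fact that the structure sheaf of projective space is $0$-regular. Maclagan and Smith \cite{MS} extended regularity to a simplicial toric variety $X$ and found that this fact need not survive. It holds on products of projective spaces, but it fails on the Hirzebruch surface $\mathbb{F}_{2}$ and on the blowup of $\mathbb{P}^{2}$ at three points. When it does hold, every ample line bundle on $X$ is projectively normal. Motivated by this, they asked for a combinatorial characterization of the toric varieties for which the set $\reg(\OO_{X})$ contains the whole semigroup $\KK$ of nef line bundles; see Problem~6.12 in \cite{MS}.

In this paper we solve the problem for projective $X$. The answer has a numerical form, in terms of intersection numbers, and an explicit form, in terms of hypergraphs.

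Our work draws on two bodies of literature. The first concerns a single tuple of $d$ lattice polytopes in $\mathbb{R}^{d}$ with mixed volume one. Such tuples were classified in \cite{CCDDS} for full-dimensional polytopes and in \cite{EG} in general, and were related to the absence of interior lattice points in \cite{Nill}. The geometric counterpart is the notion of a multiplicity-free variety \cite{Brion}. The second concerns Minkowski sums of coordinate simplices \cite{Postnikov}, their vertex cones \cite{PRW} \cite{BBM}, and their deformation cones \cite{PPP1} \cite{PPP2}. The main new step links the two. We show that if the polytopes generating the nef semigroup of a simplicial fan have all mixed volumes at most one, then they are simultaneously translates of faces of one unimodular simplex. For outer bounds on the regularity of an arbitrary smooth projective toric variety, see \cite{BCS}.

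Let $X$ be a projective simplicial toric variety of dimension $d \geq 1$ over a field $\Bbbk$, and let $\CC = \{ \bm{c}_{1}, \dotsc, \bm{c}_{\ell} \}$ be a set of nonzero elements of $\KK$. By Corollary~6.6 in \cite{MS}, the sheaf $\OO_{X}$ is \emph{$\bm{0}$-regular with respect to $\CC$} if and only if
\begin{equation} \label{e:reg}
H^{i} \bigl( X, \OO_{X}(- \bm{c}_{j_{1}} - \dotsb - \bm{c}_{j_{i}}) \bigr) = 0
\end{equation}
for all $i \geq 1$ and all indices $j_{1}, \dotsc, j_{i}$, with repetitions allowed. When $\CC$ is the minimal generating set of $\KK$, this is equivalent to $\KK \subseteq \reg(\OO_{X})$.

A \emph{hypergraph} $H$ on a finite set $E$ is a collection of subsets of $E$, called \emph{members}, each having at least two elements. The \emph{components} of a subset $U \subseteq E$ are the classes of the equivalence relation on $U$ generated by lying in a common member $S \subseteq U$. We always assume that $E$ itself has one component. For $S \subseteq E$, let $\Delta_{S} \subset \mathbb{R}^{E}$ be the convex hull of the standard basis vectors indexed by $S$. The polytope $P_{H} := \sum_{S \in H} \Delta_{S}$ defines a projective toric variety $X_{H}$ of dimension $|E| - 1$, and its summands define a set $\CC_{H}$ of nef line bundles on $X_{H}$.

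\begin{definition} \label{i:def}
Two distinct elements $a, b$ of a set $U \subseteq E$ form an \emph{exposed pair} of $U$ if no member $S$ satisfies $\{a,b\} \subseteq S \subsetneq U$. The hypergraph $H$ is \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(A1)] every set $U \notin H$ with $|U| \geq 2$ has an exposed pair;
\item[(A2)] for every $U \subseteq E$, every $v \in U$ and every component $W$ of $U \setminus \{v\}$, the set
\[
\{ a \in W : \text{$\{a, v\} \subseteq S \subseteq U$ for some $S \in H$} \}
\]
is a member of $H$ or has fewer than two elements.
\end{enumerate}
An admissible hypergraph is \emph{tight} if every member also has an exposed pair.
\end{definition}

\begin{example} \label{i:ex}
Suppose that the union of two intersecting members is always a member; in the language of \cite{Postnikov}, $H$ is a building set with its singletons removed. Then every component of a subset is a member or a singleton. A set $U \notin H$ with $|U| \geq 2$ therefore has at least two components, and the set in (A2) is empty or equal to $W$. Hence $H$ is admissible.

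The hypergraph of all intervals with at least two elements in $\{0, \dotsc, d\}$ is tight, because the endpoints of an interval form an exposed pair. Its polytope is an associahedron. The hypergraph $\{12, 13, 23, 123\}$ is admissible but not tight. Its variety is the blowup of $\mathbb{P}^{2}$ at three points.
\end{example}

Our main result treats every set $\CC \subset \KK$ that spans $\Pic(X) \otimes \mathbb{Q}$. These are the sets to which the multiplication theorem, Theorem~6.9 in \cite{MS}, applies.

\begin{theorem} \label{i:main}
If $\CC$ spans $\Pic(X) \otimes \mathbb{Q}$, then the following are equivalent:
\begin{enumerate}
\item $\OO_{X}$ is $\bm{0}$-regular with respect to $\CC$;
\item every intersection number $\bm{c}_{j_{1}} \dotsm \bm{c}_{j_{d}}$ equals $0$ or $1$;
\item the pair $(X, \CC)$ is isomorphic to $(X_{H}, \CC_{H})$ for an admissible hypergraph $H$.
\end{enumerate}
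Every admissible hypergraph occurs: the variety $X_{H}$ is smooth, and $\CC_{H}$ is a basis of $\Pic(X_{H}) \otimes \mathbb{Q}$.
\end{theorem}

Specializing to the minimal generators of $\KK$ answers the question of Maclagan and Smith.

\begin{theorem} \label{i:problem}
Let $\CC$ be the minimal generating set of $\KK$. Then $\KK \subseteq \reg(\OO_{X})$ if and only if $X \cong X_{H}$ for a tight admissible hypergraph $H$. In this case, $X$ is smooth and $\KK$ is freely generated by $\CC_{H}$.
\end{theorem}

In particular, there are only finitely many such varieties in each dimension. The surfaces are $\mathbb{P}^{2}$, $\mathbb{P}^{1} \times \mathbb{P}^{1}$, and the blowups of $\mathbb{P}^{2}$ at one or two points. The associahedra show that the Picard number can grow quadratically with the dimension.

The problem was prompted by a question of Oda \cite{Oda}. For $X$ smooth, $\bm{p}$ ample and $\bm{q}$ nef, he asked whether the multiplication map
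\[
\mu(\bm{p}, \bm{q}) \colon H^{0} \bigl( X, \OO_{X}(\bm{p}) \bigr) \otimes H^{0} \bigl( X, \OO_{X}(\bm{q}) \bigr) \longrightarrow H^{0} \bigl( X, \OO_{X}(\bm{p} + \bm{q}) \bigr)
\]
is surjective. This is known for surfaces \cite{Fakhruddin} \cite{HNPS}; see \cite{CLL} and \cite{CP} for recent work on special classes. We do not answer Oda's question. Theorem~\ref{i:problem} determines exactly which cases follow from the $\bm{0}$-regularity of $\OO_{X}$.

Regularity gives one further piece of information on every $X$: the map $\mu(\bm{p} + k \bm{q}, \bm{q})$ is surjective for $k \geq d$. Our last result shows that any sublinear improvement of this bound would answer the question.

\begin{theorem} \label{i:sublinear}
Oda's question has an affirmative answer in all dimensions if and only if there is a function $\phi \colon \mathbb{N} \to \mathbb{N}$ with $\phi(d)/d \to 0$ and the following property. On every smooth projective toric variety of dimension $d$, the map $\mu(\bm{p} + k \bm{q}, \bm{q})$ is surjective for all ample $\bm{p}$, all nef $\bm{q}$ and all $k \geq \phi(d)$.
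\end{theorem}

The paper has four further sections. Section~2 passes from regularity to intersection numbers, and from there to polynomial systems with at most one solution. In Section~3, we use these systems to construct the hypergraph. Section~4 describes the nef semigroup and the singularities of $X_{H}$, and completes the classification. Section~5 returns to multiplication maps.

\section{Regularity and Intersection Numbers}

In this section, we extract the numerical content of $\bm{0}$-regularity. We refer to \cite{Fulton} and \cite{CLS} for background on toric varieties.

Let $M \cong \mathbb{Z}^{d}$ be the character lattice of $X$. Nef line bundles on $X$ are globally generated. They correspond to lattice polytopes in $M_{\mathbb{R}}$, up to translation, whose normal fans coarsen the fan of $X$. We write $P_{j}$ for the polytope of $\bm{c}_{j}$ and set $P := P_{1} + \dotsb + P_{\ell}$. In Sections~2 and~3, we assume that $\CC$ spans $\Pic(X) \otimes \mathbb{Q}$. The sum of the $\bm{c}_{j}$ then lies in the interior of the nef cone. Hence $P$ is a simple $d$-polytope whose normal fan is the fan of $X$.

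We need two classical theorems.
\begin{itemize}
\item (Batyrev--Borisov; Theorem~9.2.7 in \cite{CLS}.) Let $\bm{q} \in \KK$ have polytope $Q$. Then $H^{i} \bigl( X, \OO_{X}(-\bm{q}) \bigr)$ vanishes for $i \neq \dim Q$. For $i = \dim Q$, its dimension is the number of lattice points in the relative interior of $Q$.
\item (Bernstein \cite{Bernstein}; see also \S\S5.4--5.5 in \cite{Fulton}.) Let $f_{1}, \dotsc, f_{d} \in \mathbb{C}[M]$, and suppose that $f_{i}$ is supported on a lattice translate of $P_{j_{i}}$. Then the $f_{i}$ have at most $\bm{c}_{j_{1}} \dotsm \bm{c}_{j_{d}}$ isolated common zeros in the torus $\Hom(M, \mathbb{C}^{*})$.
\end{itemize}
The intersection number in the second statement is a mixed volume, so it does not depend on $\Bbbk$.

\begin{proposition} \label{p:koszul}
If $\OO_{X}$ is $\bm{0}$-regular with respect to $\CC$, then every intersection number $\bm{c}_{j_{1}} \dotsm \bm{c}_{j_{d}}$ equals $0$ or $1$.
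\end{proposition}

\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. General sections of the globally generated line bundles $\bm{c}_{j_{1}}, \dotsc, \bm{c}_{j_{d}}$ vanish on a finite, possibly empty, scheme $Z$. Since $X$ is Cohen-Macaulay, their Koszul complex resolves $\OO_{Z}$, and the length of $Z$ is the intersection number. By \eqref{e:reg}, the $i$th term of this complex has vanishing $H^{i}$ for all $i \geq 1$. Breaking the complex into short exact sequences shows that the map $\Bbbk = H^{0}(X, \OO_{X}) \to H^{0}(Z, \OO_{Z})$ is surjective.
\end{proof}

\emph{For the rest of this section and all of Section~3, we assume that every intersection number $\bm{c}_{j_{1}} \dotsm \bm{c}_{j_{d}}$ is at most $1$.} We call a subset of $M$ \emph{small} if it lies in a lattice translate of some $P_{j}$. A \emph{step} of $P_{j}$ is a nonzero difference of two lattice points of $P_{j}$. Since $\dim P = d$, the steps of $P_{1}, \dotsc, P_{\ell}$ span $M_{\mathbb{R}}$.

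\begin{lemma} \label{l:one}
Let $V \subseteq M_{\mathbb{R}}$ be a rational subspace of dimension $s \geq 1$, and set $L := M \cap V$. If $f_{1}, \dotsc, f_{s} \in \mathbb{C}[L]$ have small supports, then they have at most one isolated common zero in $\Hom(L, \mathbb{C}^{*})$.
\end{lemma}

\begin{proof}
Choose steps $e_{s+1}, \dotsc, e_{d}$ whose images form a basis of $M_{\mathbb{R}} / V$. Restriction to $L$ and evaluation at these steps define a finite surjective covering
\[
\Hom(M, \mathbb{C}^{*}) \longrightarrow \Hom(L, \mathbb{C}^{*}) \times (\mathbb{C}^{*})^{d-s} \, .
\]
Thus every isolated common zero of $f_{1}, \dotsc, f_{s}$ lifts to an isolated common zero of
\[
f_{1}, \dotsc, f_{s}, \; \chi^{e_{s+1}} - 1, \dotsc, \chi^{e_{d}} - 1 \, .
\]
These $d$ polynomials have small supports, so Bernstein's theorem allows at most one such zero.
\end{proof}

Binomial systems already give some information.

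\begin{corollary} \label{c:steps}
Linearly independent steps spanning a subspace $V$ form a basis of the lattice $M \cap V$. In particular, the steps lying in a given plane are parallel to at most three lines.
\end{corollary}

\begin{proof}
If $e_{1}, \dotsc, e_{s}$ are the steps, then the number of solutions of $\chi^{e_{1}} = \dotsb = \chi^{e_{s}} = 1$ equals the index of $\mathbb{Z} e_{1} + \dotsb + \mathbb{Z} e_{s}$ in $M \cap V$. Lemma~\ref{l:one} shows that this index is $1$.

Now let $e$ and $e'$ be independent steps. A step in their span that is parallel to neither must be $\pm e \pm e'$. The vectors $e + e'$ and $e - e'$ cannot both be steps, because they generate a sublattice of index $2$.
\end{proof}

\section{Constructing the Hypergraph}

This section shows that all of the polytopes $P_{j}$ are translates of faces of a single unimodular simplex. We build the simplex one vertex at a time. Each new vertex comes with a linear trinomial, and together these trinomials cut out a line. Applying Lemma~\ref{l:one} on this line prevents affine dependencies from appearing.

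\begin{definition}
A \emph{frame} is a sequence $F = (a_{0}, \dotsc, a_{s})$ of affinely independent points of $M$, with $s \geq 1$, such that $a_{1} - a_{0}$ is a step and each $a_{i}$ with $i \geq 2$ forms a small set with two distinct earlier points. We write $V_{F}$ for the linear space parallel to $\aff(F)$. A frame is \emph{maximal} if no point can be appended to it.
\end{definition}

Every step begins a maximal frame. In any frame, each $a_{i}$ with $i \geq 1$ differs from an earlier point by a step. By Corollary~\ref{c:steps}, these $s$ steps form a basis of $M \cap V_{F}$. Hence every lattice point of $\aff(F)$ is an affine combination of $F$ with integer coefficients.

\begin{lemma} \label{l:frame}
Let $F$ be a frame.
\begin{enumerate}
\item Every step in $V_{F}$ is the difference of two points of $F$.
\item Let $a, b \in F$ be distinct, and let $t$ be a lattice point of $\aff(F)$. If $\{a, b, t\}$ is small, then $t \in F$.
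\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Hom(M \cap V_{F}, \mathbb{C}^{*})$ with the dense torus of the projective space with coordinates $x_{c}$ for $c \in F$, so that $\chi^{c - c'} = x_{c}/x_{c'}$. Choose distinct complex numbers $p_{c}$ for $c \in F$, and let $\Lambda$ be the projective line parametrized by $x_{c} = \lambda - p_{c}$.

For each $i \geq 2$, choose distinct earlier points $c, c'$ such that $\{a_{i}, c, c'\}$ is small. There is a linear relation $x_{a_{i}} = \alpha_{i} x_{c} + \beta_{i} x_{c'}$ on $\Lambda$. These $s-1$ relations express every coordinate in terms of $x_{a_{0}}$ and $x_{a_{1}}$, so they cut out $\Lambda$. After division by $x_{c}$, each is a Laurent polynomial with small support. Lemma~\ref{l:one} therefore implies that any further polynomial in $\mathbb{C}[M \cap V_{F}]$ with small support has at most one isolated zero on the part of $\Lambda$ inside the torus.

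For Part~1, write the step as $e = \sum_{c \in F} e_{c} \, c$, where $e_{c} \in \mathbb{Z}$ and $\sum e_{c} = 0$. On $\Lambda$, the character $\chi^{e}$ is the rational function $\prod (\lambda - p_{c})^{e_{c}}$, whose degree is $\sum \max(e_{c}, 0)$. For general $\gamma \in \mathbb{C}$, the equation $\chi^{e} = \gamma$ has exactly this many solutions on $\Lambda$, all in the torus. Hence the degree is $1$, and $e$ is the difference of two points of $F$.

For Part~2, write $t = \sum_{c \in F} t_{c} \, c$, where $t_{c} \in \mathbb{Z}$ and $\sum t_{c} = 1$. Choose $q \in \mathbb{C}$ different from every $p_{c}$, and write $\lambda - q = \alpha (\lambda - p_{a}) + \beta (\lambda - p_{b})$. The polynomial $\chi^{t-a} - \gamma (\alpha + \beta \chi^{b-a})$ has small support. Its zeros on $\Lambda$ in the torus are given by
\[
\frac{\prod_{c \in F} (\lambda - p_{c})^{t_{c}}}{\lambda - q} = \gamma \, .
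\]
The left side is a rational function of degree $\sum \max(t_{c}, 0) \geq 1$. Taking $\gamma$ general shows that this degree is $1$. Since $\sum t_{c} = 1$, one coefficient $t_{c}$ equals $1$ and the others vanish.
\end{proof}

\begin{corollary} \label{c:face}
Let $F$ be a maximal frame. If $P_{j}$ has a step in $V_{F}$, then $P_{j}$ is a translate of a face of $\conv(F)$. In particular, every $P_{j}$ is a unimodular simplex, and its steps are its edge vectors.
\end{corollary}

\begin{proof}
By Part~1 of Lemma~\ref{l:frame}, we may translate $P_{j}$ so that it contains two distinct points $a, b \in F$. If $t$ is a lattice point of $P_{j}$, then $\{a, b, t\}$ is small. The maximality of $F$ forces $t \in \aff(F)$, and Part~2 gives $t \in F$. For the last assertion, take a maximal frame beginning with a step of $P_{j}$.
\end{proof}

It remains to compare different frames. The next lemma uses both the simplicity of $P$ and the hypothesis that $\CC$ spans $\Pic(X) \otimes \mathbb{Q}$.

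\begin{lemma} \label{l:split}
Let $F$ be a maximal frame, and let $V_{F}'$ be the span of the steps of those $P_{j}$ that are not parallel to $V_{F}$. Then $M_{\mathbb{R}} = V_{F} \oplus V_{F}'$.
\end{lemma}

\begin{proof}
Call an edge of $P$ \emph{inner} if it is parallel to $V_{F}$, and \emph{outer} otherwise. The edge directions of a Minkowski sum are exactly the edge directions of its summands. Since $V_{F}$ is spanned by steps, Corollary~\ref{c:face} shows that the inner edges span $V_{F}$ and the outer edges span $V_{F}'$.

We claim that a two-dimensional face $G$ of $P$ with both an inner and an outer edge is a parallelogram. Write $G = G_{1} + \dotsb + G_{\ell}$, where $G_{j}$ is a face of $P_{j}$. Suppose that some $G_{j}$ is a triangle. By Corollary~\ref{c:steps}, its three edges account for every edge direction of $G$. Hence $P_{j}$ has a step in $V_{F}$. Corollary~\ref{c:face} then implies that $P_{j}$, and therefore $G$, is parallel to $V_{F}$, contrary to assumption. Thus every $G_{j}$ is a point or a segment, and $G$ is a parallelogram or a centrally symmetric hexagon.

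Suppose that $G$ is a hexagon with consecutive edges $\varepsilon_{1}, \dotsc, \varepsilon_{6}$, and let $C_{1}, \dotsc, C_{6}$ be the corresponding curves in $X$. Both $\bm{c}_{j} \cdot C_{1}$ and $\bm{c}_{j} \cdot C_{4}$ equal $1$ if $G_{j}$ is a segment parallel to $\varepsilon_{1}$, and both equal $0$ otherwise. Since $\CC$ spans $\Pic(X) \otimes \mathbb{Q}$, the curves $C_{1}$ and $C_{4}$ are numerically equivalent. Since $P$ is simple, some facet of $P$ meets $G$ exactly in $\varepsilon_{2}$. The corresponding $\mathbb{Q}$-Cartier divisor meets $C_{1}$ in one point and is disjoint from $C_{4}$. This contradiction proves the claim.

For a vertex $v$ of $P$, let $V(v)$ and $V'(v)$ be the spans of the inner and the outer edges at $v$. Simplicity gives $M_{\mathbb{R}} = V(v) \oplus V'(v)$. It suffices to show that these two spaces do not depend on $v$, for then they equal $V_{F}$ and $V_{F}'$.

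Let $\varepsilon$ be an edge with endpoints $v$ and $w$. Each other edge $\eta$ at $v$ lies with $\varepsilon$ in a unique two-dimensional face. Let $\eta'$ be the edge of this face at $w$ other than $\varepsilon$. The assignment $\eta \mapsto \eta'$ is a bijection between the remaining edges at $v$ and at $w$. If the face has edges of both kinds, then $\eta'$ is parallel to $\eta$ by the claim. Otherwise $\varepsilon$, $\eta$ and $\eta'$ are of the same kind, and the pairs $\varepsilon, \eta$ and $\varepsilon, \eta'$ span the same plane. It follows that $V(v) = V(w)$ and $V'(v) = V'(w)$. The graph of $P$ is connected, so the proof is complete.
\end{proof}

\begin{theorem} \label{t:hypergraph}
There is a hypergraph $H$ on a set with $d+1$ elements such that $(X, \CC)$ is isomorphic to $(X_{H}, \CC_{H})$.
\end{theorem}

\begin{proof}
We choose maximal frames $F_{1}, F_{2}, \dotsc$ in turn. As long as some $P_{j}$ is parallel to none of $V_{F_{1}}, \dotsc, V_{F_{k-1}}$, let $F_{k}$ be a maximal frame beginning with one of its steps. By Corollary~\ref{c:face}, this process stops with frames $F_{1}, \dotsc, F_{r}$ such that every $P_{j}$ is a translate of a face of some $\conv(F_{k})$.

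We claim that $V_{F_{k}} \subseteq V_{F_{i}}'$ whenever $i < k$. Write $F_{k} = (a_{0}, \dotsc, a_{s})$. By construction, $a_{1} - a_{0} \in V_{F_{i}}'$. Suppose that all differences of $a_{0}, \dotsc, a_{n-1}$ lie in $V_{F_{i}}'$. The point $a_{n}$ lies with two distinct earlier points $a, b$ in a translate of some $P_{j}$. The step $b - a$ lies in $V_{F_{i}}'$, so Lemma~\ref{l:split} shows that $P_{j}$ is not parallel to $V_{F_{i}}$. Hence $a_{n} - a \in V_{F_{i}}'$, and the claim follows by induction.

The claim and Lemma~\ref{l:split} give $M_{\mathbb{R}} = V_{F_{1}} \oplus \dotsb \oplus V_{F_{r}}$. Translate each frame so that it begins at the origin, and let $E$ be the union of the frames. This set consists of $d+1$ affinely independent points. The $d$ steps joining the nonzero points to earlier points of their frames form a basis of $M$, by Corollary~\ref{c:steps}. Barycentric coordinates with respect to $E$ therefore identify $M$ with a translate of $\{ x \in \mathbb{Z}^{E} : \sum x_{a} = 0 \}$. Each $P_{j}$ becomes a translate of $\Delta_{S_{j}}$ for some $S_{j} \subseteq E$. Set $H := \{ S_{1}, \dotsc, S_{\ell} \}$. The set $E$ has one component because $\dim P = d$.
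\end{proof}

\section{Toric Varieties of Hypergraphs}

We now decide which hypergraphs can arise in Theorem~\ref{t:hypergraph}. Throughout this section, $H$ is an arbitrary hypergraph on $E$. The first proposition is closely related to the descriptions of deformation cones in \cite{PPP1} and \cite{PPP2}. We give a direct proof using the signed Minkowski decomposition from \cite{Postnikov} and \cite{ABD}.

\begin{proposition} \label{p:nef}
The set $\CC_{H}$ is linearly independent in $\Pic(X_{H})$. It spans $\Pic(X_{H}) \otimes \mathbb{Q}$ if and only if $H$ satisfies \textup{(A1)}. It generates the semigroup of nef line bundles if and only if every $U \subseteq E$ with $|U| \geq 2$ has an exposed pair.
\end{proposition}

\begin{proof}
The hyperplanes $w_{a} = w_{b}$ cut $\mathbb{R}^{E}$ into chambers, and these refine the normal fan of $P_{H}$. A continuous function $h$ that is integral and linear on each chamber has a unique expression
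\[
h(w) = \sum_{\emptyset \neq T \subseteq E} y_{T} \max_{a \in T} w_{a} \qquad \text{with $y_{T} \in \mathbb{Z}$.}
\]
Indeed, $h$ is determined by its values at the negatives of the indicator vectors $1_{U}$, and the equations $-h(-1_{U}) = \sum_{T \subseteq U} y_{T}$ determine the $y_{T}$ by M\"{o}bius inversion. The terms with $|T| = 1$ are linear, and $\max_{a \in T} w_{a}$ is the support function of $\Delta_{T}$. This proves that $\CC_{H}$ is linearly independent.

Let $w$ be a general point of a wall in the hyperplane $w_{a} = w_{b}$, and set $U := \{ c \in E : w_{c} \leq w_{a} \}$. Near $w$, the function $h$ is a linear function plus $\beta(a,b,U) \max(w_{a}, w_{b})$, where
\[
\beta(a,b,U) := \sum_{\{a,b\} \subseteq T \subseteq U} y_{T} \, .
\]
In particular, the support function of $P_{H}$ bends along this wall if and only if some member $S$ satisfies $\{a,b\} \subseteq S \subseteq U$. Consequently, $h$ defines a nef line bundle on $X_{H}$ if and only if $\beta(a,b,U) \geq 0$ for all $U$ and all distinct $a, b \in U$, with equality whenever there is no such member.

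Assume (A1), and let $h$ be nef. We show by induction on $|U|$ that $y_{U} = 0$ for every $U \notin H$ with $|U| \geq 2$. Let $a, b$ be an exposed pair of $U$. No proper subset of $U$ containing $a$ and $b$ is a member, so the induction hypothesis gives $y_{U} = \beta(a,b,U)$. This number vanishes because $U$ is not a member either. Since nef line bundles span $\Pic(X_{H}) \otimes \mathbb{Q}$, so does $\CC_{H}$. If a member $U$ has an exposed pair $a, b$, then the same computation gives $y_{U} = \beta(a,b,U) \geq 0$. This proves that both conditions are sufficient.

Conversely, suppose that $|U| \geq 2$ and that $U$ has no exposed pair. Whenever $\{a,b\} \subseteq U \subseteq U'$, there is then a member $S \neq U$ with $\{a,b\} \subseteq S \subseteq U'$. If $U \notin H$, it follows that $\Delta_{U}$ defines a nef line bundle outside the span of $\CC_{H}$. If $U \in H$, take $y_{U} = -1$, take $y_{S} = 1$ for all other members $S$, and let the remaining coefficients vanish. This defines a nef line bundle outside the semigroup generated by $\CC_{H}$.
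\end{proof}

For the singularities, we use the dictionary between vertex cones and partial orders; see \S3 in \cite{PRW} and also \cite{BBM}.

\begin{proposition} \label{p:smooth}
If $H$ satisfies \textup{(A2)}, then $X_{H}$ is smooth. If $H$ satisfies \textup{(A1)} and $X_{H}$ is simplicial, then $H$ satisfies \textup{(A2)}.
\end{proposition}

\begin{proof}
A total order $v_{0} < \dotsb < v_{d}$ on $E$ determines a vertex of $P_{H}$, and every vertex arises in this way. Let $\preceq$ be the partial order generated by the relations $a \preceq \max S$ for $a \in S \in H$. The normal cone of the vertex is $\{ w : \text{$w_{a} \leq w_{b}$ whenever $a \preceq b$} \}$. Its facets correspond to the edges of the Hasse diagram of $\preceq$, which is connected. Hence the cone, modulo its lineality space, is simplicial if and only if this diagram is a tree. In that case it is also unimodular, because the edge vectors of a tree on $E$ form a basis of $\{ x \in \mathbb{Z}^{E} : \sum x_{a} = 0 \}$.

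Set $U_{i} := \{ v_{0}, \dotsc, v_{i} \}$. The restriction of $\preceq$ to $U_{i}$ is generated by the members contained in $U_{i}$. Therefore, the connected components of its Hasse diagram are the components of $U_{i}$. This diagram is obtained from that of $U_{i-1}$ by joining $v_{i}$ to the maximal elements of
\[
N_{i} := \{ a \in U_{i-1} : \text{$\{a, v_{i}\} \subseteq S \subseteq U_{i}$ for some $S \in H$} \} \, .
\]
Thus no cycle is ever created if and only if, for every $i$ and every component $W$ of $U_{i-1}$, the set $N_{i} \cap W$ has at most one maximal element. A member of $H$ has a unique maximal element, so (A2) implies that $X_{H}$ is smooth.

Now assume (A1), and suppose that (A2) fails for $U$, $v$ and $W$. Let $N$ be the set displayed in (A2). It has at least two elements and is not a member, so it has an exposed pair $a, b$. No member contained in $N$ contains both $a$ and $b$. Order $E$ by listing $N \setminus \{a,b\}$, then $a$ and $b$, then the rest of $U \setminus \{v\}$, then $v$, and finally $E \setminus U$. Both $a$ and $b$ are maximal in $N$ for the resulting partial order. The Hasse diagram therefore contains a cycle, and $X_{H}$ is not simplicial.
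\end{proof}

\begin{proposition} \label{p:vanish}
The vanishing \eqref{e:reg} holds for the pair $(X_{H}, \CC_{H})$.
\end{proposition}

\begin{proof}
Let $S_{1}, \dotsc, S_{i}$ be members of $H$, where $i \geq 1$. Set $Q := \Delta_{S_{1}} + \dotsb + \Delta_{S_{i}}$ and $U := S_{1} \cup \dotsb \cup S_{i}$. For each $a \in U$, the coordinate $x_{a}$ is nonnegative and nonconstant on $Q$, so it is positive on the relative interior. These coordinates sum to $i$. If $Q$ has a lattice point in its relative interior, then $i \geq |U| > \dim Q$. The Batyrev--Borisov theorem now gives \eqref{e:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:main}]
Proposition~\ref{p:koszul} shows that (1) implies (2). If (2) holds, then Theorem~\ref{t:hypergraph} identifies $(X, \CC)$ with some $(X_{H}, \CC_{H})$. Since $\CC$ spans $\Pic(X) \otimes \mathbb{Q}$, Proposition~\ref{p:nef} gives (A1). Since $X$ is simplicial, Proposition~\ref{p:smooth} gives (A2). This proves (3). Proposition~\ref{p:vanish} shows that (3) implies (1). The final assertion follows from Propositions~\ref{p:nef} and~\ref{p:smooth}.
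\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:problem}]
Because $X$ is projective, the minimal generators of $\KK$ span $\Pic(X) \otimes \mathbb{Q}$. If $\KK \subseteq \reg(\OO_{X})$, then Theorem~\ref{i:main} provides an admissible hypergraph $H$ for which $\CC_{H}$ generates $\KK$. Proposition~\ref{p:nef} shows that $H$ is tight. Conversely, if $H$ is tight and admissible, then the same proposition shows that $\CC_{H}$ freely generates $\KK$. It is therefore the minimal generating set, and Theorem~\ref{i:main} applies.
\end{proof}

We illustrate the classification with three examples.

\begin{example}
Up to relabeling, the tight admissible hypergraphs on $\{1,2,3\}$ are
\[
\{123\}, \qquad \{12, 23\}, \qquad \{12, 123\}, \qquad \{12, 23, 123\} \, .
\]
They give $\mathbb{P}^{2}$, $\mathbb{P}^{1} \times \mathbb{P}^{1}$, and the blowups of $\mathbb{P}^{2}$ at one and two points. Condition~(2) of Theorem~\ref{i:main} also explains the failures found in \cite{MS}. On $\mathbb{F}_{t}$, one minimal generator has self-intersection $t$. On the blowup of $\mathbb{P}^{2}$ at three points, the two generators pulled back from $\mathbb{P}^{2}$ have intersection number $2$.
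\end{example}

\begin{example}
Suppose that all members of $H$ share one element and are otherwise disjoint. Then $H$ is tight and admissible, and $X_{H}$ is a product of projective spaces. This recovers Proposition~6.10 in \cite{MS}.
\end{example}

\begin{example}
Let $E = \{a, b, 1, \dotsc, n\}$, and let $H$ consist of $\{a,b\}$ and the sets $\{a,b,i\}$ for $1 \leq i \leq n$. Every subset with at least two elements has an exposed pair, and the only set with two or more elements arising in (A2) is $\{a,b\}$. Hence $H$ is tight and admissible, although it is not closed under unions when $n \geq 2$. The variety $X_{H}$ is the fiber product of $n$ copies of $\mathbb{F}_{1}$ over $\mathbb{P}^{1}$.
\end{example}

\section{Multiplication Maps}

In this last section, we compare regularity with Oda's question. If $H$ is tight and admissible, then Theorem~\ref{i:problem} and Theorem~6.9 in \cite{MS} show that $\mu(\bm{p}, \bm{q})$ is surjective for all nef line bundles $\bm{p}$ and $\bm{q}$ on $X_{H}$. This surjectivity is not new. The polytopes involved are translates of base polytopes of integer polymatroids, for which it is classical; see Chapter~46 in \cite{Schrijver}. The classification shows that the $\bm{0}$-regularity of $\OO_{X}$ never reaches beyond this class.

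On a general smooth toric variety, two nef line bundles need not have a surjective multiplication map. The next example shows that this can fail even when their product is ample. The mechanism is the one behind the very ample nonnormal polytopes in \cite{BG}.

\begin{example}
Consider the lattice polygons
\begin{align*}
Q &:= \conv \{ (1,-2), (1,-1), (-1,7), (-2,10), (-3,12), (-4,13) \} \, , \\
Q' &:= \conv \{ (0,0), (-7,0), (-7,-1), (-6,-3), (-5,-4), (-4,-4) \} \, .
\end{align*}
In cyclic order, the primitive edge vectors of $Q + Q'$ are
\begin{gather*}
(1,-3), \; (1,-2), \; (1,-1), \; (1,0), \; (1,1), \; (0,1), \\
(-1,4), \; (-1,3), \; (-1,2), \; (-1,1), \; (-1,0), \; (0,-1) \, .
\end{gather*}
Consecutive vectors have determinant $1$. Thus $Q$ and $Q'$ define nef line bundles on a smooth toric surface, and their product is ample. The origin lies in $Q + Q'$, because $(\tfrac{1}{3}, 0) \in Q \cap (-Q')$. A lattice point $(x,y)$ of $Q \cap (-Q')$ would satisfy $0 \leq y \leq x \leq 1$, but none of $(0,0)$, $(1,0)$ and $(1,1)$ lies in $Q$. Hence the multiplication map is not surjective.
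\end{example}

One can instead measure regularity with respect to a single nef line bundle $\bm{q}$. If $\bm{p}$ is nef and $k \geq d$, then $\bm{p} + (k-i) \bm{q}$ is nef for $1 \leq i \leq d$, so it has no higher cohomology. Theorem~2.1 in \cite{HSS} then shows that $\mu(\bm{p} + k \bm{q}, \bm{q})$ is surjective. A tensor power argument shows that one counterexample to Oda's question would force this bound to be linear in $d$.

\begin{proof}[Proof of Theorem~\ref{i:sublinear}]
If Oda's question has an affirmative answer, take $\phi = 0$. Conversely, suppose that $\phi$ exists. Let $X$ be smooth of dimension $d$, let $\bm{p}$ be ample and let $\bm{q}$ be nef. Assume that the cokernel $Z$ of $\mu(\bm{p}, \bm{q})$ is nonzero.

For $m \geq 2$, let $\bm{p}_{i}$ and $\bm{q}_{i}$ be the pullbacks of $\bm{p}$ and $\bm{q}$ from the $i$th factor of $X^{m}$. Consider the projective bundle of rank-one quotients
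\[
Y := \mathbb{P} \bigl( \OO(\bm{q}_{1}) \oplus \dotsb \oplus \OO(\bm{q}_{m}) \bigr) \longrightarrow X^{m} \, .
\]
It is a smooth projective toric variety of dimension $md + m - 1$. Its tautological line bundle $\bm{\xi}$ is nef. Let $\bm{a}$ be the pullback of $\bm{p}_{1} + \dotsb + \bm{p}_{m}$ to $Y$. Then $\bm{a} + \bm{\xi}$ is ample, because it is the tautological line bundle of a direct sum of ample line bundles. For $k \geq 0$, we have
\[
H^{0} \bigl( Y, \OO_{Y}(\bm{a} + k \bm{\xi}) \bigr) = \bigoplus_{\substack{k_{1}, \dotsc, k_{m} \in \mathbb{N} \\ k_{1} + \dotsb + k_{m} = k}} \; \bigotimes_{i=1}^{m} H^{0} \bigl( X, \OO_{X}(\bm{p} + k_{i} \bm{q}) \bigr) \, .
\]
The space $H^{0} \bigl( Y, \OO_{Y}(\bm{\xi}) \bigr)$ is the direct sum of $m$ copies of $H^{0} \bigl( X, \OO_{X}(\bm{q}) \bigr)$, and the $i$th copy acts on the $i$th tensor factor. Therefore, the summand of the cokernel of $\mu \bigl( \bm{a} + (m-1) \bm{\xi}, \bm{\xi} \bigr)$ indexed by $(1, \dotsc, 1)$ is $Z^{\otimes m} \neq 0$.

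Since $\bm{a} + (m-1) \bm{\xi} = (\bm{a} + \bm{\xi}) + (m-2) \bm{\xi}$, we conclude that $\phi(md + m - 1) \geq m - 1$ for every $m \geq 2$. This contradicts the sublinear growth of $\phi$.
\end{proof}

To answer Oda's question on a given $X$, it is enough that $\reg(\OO_{X})$ contain every ample line bundle. This condition is strictly weaker than the one in Theorem~\ref{i:problem}, since it holds on all Hirzebruch surfaces; see Example~4.3 in \cite{MS}.

\begin{problem}
Let $\CC$ be the minimal generating set of $\KK$. Classify the smooth projective toric varieties $X$ for which $\reg(\OO_{X})$ contains every ample line bundle.
\end{problem}

\end{document}
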